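\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\NRL}{\mathrm{NRL}}
\newcommand{\sm}{\mathrm{sm}}

\title{The Zariski Closure of the Non-Rigid Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

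\maketitle

\begin{abstract}
Let $S$ be a quasi-projective variety with a quasi-finite period map. Its
\emph{non-rigid locus} is the union of the images of those non-constant maps from
curves to $S$ which can be deformed. We show that every component of the Zariski
closure of this locus has a period image which is either a Shimura variety of rank
at least two or is swept out by an algebraic family of products. For injective
period maps this is the description conjectured by Chen, Hu, Sun and Zuo. In
particular, if the monodromy group is $\Q$-simple and the period map does not
dominate a Shimura variety, the non-rigid locus is not Zariski dense. This was open
for subvarieties of Shimura varieties of higher rank. As a corollary, every proper
Hodge generic subvariety of $\mathcal{A}_{g}$ satisfies the finiteness statement of
the geometric Shafarevich conjecture outside a proper closed subset that is
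independent of the base curve.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Parshin and Arakelov, a fixed complex curve carries only finitely
many non-isotrivial smooth families of curves of a given genus. The proof shows that
such families are bounded and that they are rigid. In higher dimension boundedness
tends to survive but rigidity does not: Faltings \cite{Fal} found non-rigid families
of abelian varieties, and the Hecke translates of
$\mathcal{A}_{1} \times \mathcal{A}_{g-1}$ show that non-rigid families are Zariski
dense in $\mathcal{A}_{g}$. One would like to know where in a given moduli space the
non-rigid families lie, and which moduli spaces contain a dense set of them.

We study this question for a complex quasi-projective variety $S$, possibly
singular, with a polarized integral variation of Hodge structure $\V$. We write
$\Phi : S^{\mathrm{an}} \to \Gamma \backslash D$ for its period map. Here $D$ is a
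Mumford-Tate domain, for instance the full period domain, and $\Gamma$ is an
arithmetic group containing the monodromy.

\begin{defn}
A \emph{product map} is a morphism $F : A \times B \to S$ which depends on both
variables, where $A$ and $B$ are smooth connected curves. A non-constant morphism
$A \to S$ is \emph{non-rigid} if it equals $F(\cdot, b)$ for some product map $F$ and
some $b \in B$. The \emph{non-rigid locus} $\NRL(S)$ is the union of the images of the
non-rigid morphisms.
\end{defn}

\noindent Thus $\NRL(S)$ has the same Zariski closure as the union of the images of
all product maps.

\begin{defn}
For an irreducible subvariety $Z \subset S$, let $\bH_{Z}$ be the identity component
of the Zariski closure of the monodromy of $\V$ on the smooth locus $Z^{\sm}$. Let
$D_{Z} \subset D$ be the $\bH_{Z}(\R)^{+}$-orbit containing the image of a lift of
$\Phi|_{Z^{\sm}}$. We call $\bH_{Z}$ \emph{$\Q$-simple} if its Lie algebra is simple
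over $\Q$.
\end{defn}

\noindent By a Shimura variety we mean an arithmetic quotient of a bounded symmetric
domain. Our first result is the following:

\begin{thm}
\label{simplethm}
Suppose that $S$ is irreducible, $\Phi$ is generically finite, and $\bH_{S}$ is
$\Q$-simple. If $\NRL(S)$ is Zariski dense in $S$, then $D_{S}$ is a bounded symmetric
domain of rank at least two and $\dim S = \dim D_{S}$. In other words, the period map
dominates a Shimura variety of rank at least two.
\end{thm}

The assertion about $D_{S}$ is due to Chen, Hu, Sun and Zuo \cite[Thm.~1.2]{CHSZ}.
What is new is the equality of dimensions, which settles the case left open there,
that of proper subvarieties of Shimura varieties of higher rank.

To describe the closure of $\NRL(S)$ in general we must allow subvarieties whose
monodromy is not simple. We write $P_{Z}$ for the \emph{period image} of $Z$. This is
an algebraic variety whose analytic space is the closure of $\Phi(Z)$, up to a finite
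covering; see \S\ref{factorsec}.

\begin{defn}
An irreducible variety $P$ is \emph{swept out by products} if there are morphisms
$\mathcal{A} \to T$ and $\mathcal{B} \to T$, with $T$ irreducible and with irreducible
fibres of positive dimension, and a dominant morphism
$\mathcal{A} \times_{T} \mathcal{B} \to P$ which is injective on each fibre
$\mathcal{A}_{t} \times \mathcal{B}_{t}$.
\end{defn}

\begin{thm}
\label{structurethm}
Suppose that $\Phi$ is quasi-finite, and let $Z$ be an irreducible component of the
Zariski closure of $\NRL(S)$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\bH_{Z}$ is $\Q$-simple, and $P_{Z}$ is a Shimura variety of rank at least
two;
\item[(b)] $\bH_{Z}$ is not $\Q$-simple, and $P_{Z}$ is swept out by products.
\end{itemize}
If $\Phi$ is injective, then in case (a) the variety $Z$ is birational to a Shimura
variety of rank at least two. In case (b) there is then a dominant rational map
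$\mathcal{A} \times_{T} \mathcal{B} \dashrightarrow Z$ from a family of products,
generically finite on the general fibre.
\end{thm}

\noindent The last two sentences are the structure conjectured in \cite[\S1.2]{CHSZ}
for a moduli space $M \hookrightarrow \Gamma \backslash D$, and deduced there from a
finiteness conjecture. When $\Phi$ is not injective our conclusion concerns $P_{Z}$
only. For instance, we do not decide whether a ramified cover of a Shimura variety
can have a dense non-rigid locus.

\subsection{Applications}

\subsubsection{Shafarevich Finiteness}

\begin{cor}
\label{shafcor}
Suppose that $S$ is irreducible, $\Phi$ is quasi-finite, $\bH_{S}$ is $\Q$-simple, and
the period map does not dominate a Shimura variety of rank at least two. Then there is
a proper closed subset $E \subset S$ with the following properties:
\begin{itemize}
\item[(i)] for all $q, p \geq 0$ there is an integer $N$ such that each smooth connected
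curve of genus $q$ with $p$ punctures admits at most $N$ non-constant morphisms to $S$
with image not contained in $E$;
\item[(ii)] each irreducible variety admits only finitely many non-constant morphisms
to $S$ with image not contained in $E$.
\end{itemize}
\end{cor}

Write $\mathcal{A}_{g}$ for the moduli space of principally polarized abelian
varieties with a fixed full level structure of level at least $3$. A Hodge generic
subvariety of positive dimension has monodromy $\Sp_{2g}$, so the corollary applies to
\emph{every} proper irreducible Hodge generic subvariety of $\mathcal{A}_{g}$. For
$g \geq 3$ this includes every irreducible hypersurface, because proper special
subvarieties of $\mathcal{A}_{g}$ have codimension at least $g - 1$.

\subsubsection{Rigidity without Infinitesimal Rigidity}

Following Faltings \cite{Fal} and Peters \cite{Pet}, rigidity is usually proved by
showing that a curve has no first-order deformation. For $f : C \to S \subset
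\mathcal{A}_{g}$, such a deformation is a global flat section of
$f^{*}\mathfrak{sp}(\V)_{\C}$ of Hodge type $(-1,1)$ which is tangent to $S$ when
viewed as a vector field along $f$. \autoref{simplethm} cannot be obtained in this
way:

\begin{prop}
\label{infprop}
Let $g \geq 3$, and let $S \subset \mathcal{A}_{g}$ be an irreducible hypersurface.
The non-constant morphisms from curves to $S$ which are rigid, but have a non-zero
first-order deformation, have Zariski dense union of images.
\end{prop}

\subsection{Prior Work}

Non-rigid families of K3 surfaces and of abelian varieties were classified by
Saito-Zucker \cite{SZ} and Saito \cite{Sai}. In those cases the period map is
dominant. The study of $\NRL(S)$ for other period maps was begun by Chen, Hu, Sun and
Zuo \cite{CHSZ}. For $\Q$-simple derived Mumford-Tate group they show that $\NRL(S)$
lies in the Hodge locus, and that it is not Zariski dense unless the Mumford-Tate
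domain is bounded symmetric of rank at least two. They also describe the closure of
the union of those maximal products which are \emph{weakly special}, and they obtain
the conclusion of \autoref{simplethm} for moduli of Calabi-Yau manifolds. Engel, Lin
and Tayou \cite{ELT} prove finiteness of Hodge generic families of hypersurfaces over
a fixed base.

These arguments draw on the theory of atypical Hodge loci of Baldi, Klingler and Ullmo
\cite{BKU}. The obstacle in higher rank is that the Hodge locus containing a product
map can be typical, and typical Hodge loci are dense. Our new step is to replace a
product map by a grid of its values, which is atypical in a large Cartesian power of
$S$.

We use two tools from the literature in an essential way: the Ax-Schanuel theorem of
Bakker and Tsimerman \cite{BT}, and Urbanik's theorem \cite{Urb} that conditions on
jets of period maps are algebraic. We also borrow the passage from jets of all orders
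to a formal germ from \cite{Urb}. Spreading a differential condition to a Hodge
generic point and then using the normality of monodromy is familiar from
\cite{KO,BKU,BU}. Large grids play a comparable role in incidence geometry \cite{ES}.

\section{Preliminaries on Period Maps}

Let $m$ be the rank of $\V$. Let $\check{L}$ be the variety of all flags in $\C^{m}$
having the type of the Hodge filtration; it is homogeneous under $\GL_{m}$. On a small
ball in a smooth variety mapping to $S$, a flat frame of $\V$ gives a \emph{local lift}
$\psi$ of the period map, with values in $D \subset \check{L}$. We use the same frame
to regard monodromy and Mumford-Tate groups as subgroups of $\GL_{m}$. For singular
$S$, Griffiths transversality is understood to hold after pullback to any smooth
variety.

\subsection{Monodromy and Functional Transcendence}

Let $Y$ be a smooth connected variety with a polarized integral variation of Hodge
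structure. Let $\bM$ be its algebraic monodromy group, with Lie algebra $\fm$. We use
the following standard facts; see \cite{And}, \cite{CDK} and \cite[III.A]{GGK}.
\begin{itemize}
\item[(M1)] The points of $Y$ which are not Hodge generic form a countable union of
proper closed subvarieties. The group $\bM$ is semisimple, and it is normal in the
generic Mumford-Tate group. Hence at each point $\fm$ and its $\Q$-simple ideals are
Hodge structures of weight zero.
\item[(M2)] A local lift takes values in a single orbit $\bM(\R)^{+} y$, which is open
in the projective variety $\check{D}_{\bM} = \bM(\C) y$. The stabilizer of $y$ in
$\bM(\C)$ is the parabolic subgroup with Lie algebra $F^{0}\fm_{\C}$. The differential
of the lift takes values in $F^{-1}\fm_{\C}/F^{0}\fm_{\C}$.
\end{itemize}
Since $\check{D}_{\bM}$ is a flag variety, a decomposition of $\bM$ as an almost direct
product induces a decomposition of $\check{D}_{\bM}$ as a product.

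\begin{thm}[Bakker-Tsimerman]
\label{axschanuel}
Let $U \subset Y$ be a connected locally closed complex submanifold which is Zariski
dense in $Y$. Let $\psi$ be a local lift defined near $U$, and suppose that $\psi(U)$
lies in an algebraic subvariety $W$ of the ambient flag variety. Then
\[ \dim U + \dim \check{D}_{\bM} \leq \dim Y + \dim W . \]
\end{thm}

\noindent This is \cite[Thm.~1.1]{BT}, applied to a component of
$Y \times (W \cap \check{D}_{\bM})$. Indeed, if the inequality failed then $U$ would
lie in a proper weak Mumford-Tate subvariety of $Y$, and these are algebraic.

\subsection{Factors of the Period Image}
\label{factorsec}

Let $Z \subset S$ be irreducible of positive dimension, and assume that local lifts on
$Z$ are generically immersive. This holds for every such $Z$ if $\Phi$ is
quasi-finite. Write $\bH_{Z} = \bH_{1} \cdots \bH_{k}$ as an almost direct product of
$\Q$-simple groups, with Lie algebras $\fh_{i}$. Correspondingly
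$D_{Z} = D_{1} \times \cdots \times D_{k}$, with $D_{i}$ open in a flag variety
$\check{D}_{i}$, and $\psi = (\psi_{1}, \ldots, \psi_{k})$.

Choose torsion-free arithmetic subgroups $\Gamma_{i} \subset \Gamma \cap
\bH_{i}(\R)^{+}$. Their product is direct, and is arithmetic in $\bH_{Z}$. So there is a
connected finite \'etale cover $Z^{+} \to Z^{\sm}$ whose monodromy lies in
$\Gamma_{1} \times \cdots \times \Gamma_{k}$. On $Z^{+}$ each $\fh_{i}$ is a variation
of Hodge structure, with a period map to $\Gamma_{i} \backslash D_{i}$. By
\cite[Thm.~1.1]{BBT}, this map is the composite of a dominant morphism
\[ \Phi_{i} : Z^{+} \to P_{i} \]
to a quasi-projective variety and a closed immersion
$P_{i}^{\mathrm{an}} \hookrightarrow \Gamma_{i} \backslash D_{i}$. We have
$\dim P_{i} > 0$, since otherwise the monodromy in $\Gamma_{i}$ would fix a point of
$D_{i}$ and so be trivial. We define $P_{Z}$ to be the Zariski closure of the image of
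$Z^{+}$ in $\prod_{j} P_{j}$. We define $P^{i}$ to be the closure of the image in
$\prod_{j \neq i} P_{j}$. Note that $\dim P_{Z} = \dim Z$.

\begin{defn}
The index $i$ is a \emph{Shimura factor} of $Z$ if $\fh_{i}$ has Hodge type
$\{(-1,1),(0,0),(1,-1)\}$, and if moreover $P_{i} = \Gamma_{i} \backslash D_{i}$ and
$P_{Z} = P_{i} \times P^{i}$.
\end{defn}

\noindent In this case $D_{i}$ is the Hermitian symmetric space of $\bH_{i}(\R)$. By
Borel's theorem \cite{Bor}, $P_{i}$ is then a Shimura variety with its usual algebraic
structure.

\section{Split Jets}

\subsection{Statement of the Obstruction}

Let $Z$ be as in \S\ref{factorsec}, and write $X = Z^{+}$. An \emph{$r$-jet} of $X$ will
mean a morphism
\[ j : \operatorname{Spec} \C[s,t]/(s,t)^{r+1} \to X . \]
The $r$-jets are the points of a scheme $J_{r}X$ of finite type. Fix a flag
$y_{0} \in \check{L}$.

\begin{defn}
Let $r \geq 1$. An $r$-jet $j$ is \emph{split} if there are
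$\alpha \in \GL_{m}(\C[s]/s^{r+1})$ and $\beta \in \GL_{m}(\C[t]/t^{r+1})$ such that
\[ \psi \circ j = \alpha(s) \beta(t) \, y_{0} . \]
It is \emph{mixed at $i$} if both first partial derivatives of $\psi_{i} \circ j$ are
non-zero at the origin. We write $\mathcal{S}^{i}_{r} \subset X$ for the set of base
points of split $r$-jets which are mixed at $i$.
\end{defn}

\noindent A change of flat frame is absorbed by $\alpha$, so these notions do not depend
on the local lift. The main result of this section is the following:

\begin{thm}
\label{jetthm}
The sets $\mathcal{S}^{i}_{r}$ are constructible. If $i$ is not a Shimura factor of
$Z$, then $\mathcal{S}^{i}_{r}$ is not Zariski dense in $X$ for some $r$.
\end{thm}

\subsubsection*{Sketch of the Idea}

Suppose that $k = 1$ and that $X$ has codimension $c > 0$ in $D_{Z}$. Given a split germ
$j$, consider the $n^{2}$ points $j(s_{a}, t_{b})$ with $1 \leq a, b \leq n$. Their
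periods are determined by the $2n$ matrices $\alpha(s_{a})$ and $\beta(t_{b})$, so they
lie on an algebraic variety of dimension $O(n)$. On the other hand $X^{n^{2}}$ has
codimension $cn^{2}$. For large $n$ the Ax-Schanuel theorem must explain this excess by
a relation between two points of the grid. No such relation can hold, because any two
of the points depend on different variables.

\subsection{From Jets to Formal Germs}

\begin{lem}
\label{constrlem}
The split $r$-jets which are mixed at $i$ form a constructible subset of $J_{r}X$.
\end{lem}

\begin{proof}
By \cite[Thm.~3.3]{Urb}, there is a morphism of algebraic stacks
$J_{r}X \to \GL_{m} \backslash J_{r}\check{L}$ sending $j$ to the class of
$\psi \circ j$. The jets $\alpha(s)\beta(t)y_{0}$ form a $\GL_{m}$-invariant subset of
$J_{r}\check{L}$, which is constructible by Chevalley's theorem. Hence the split jets
form a constructible set. Being mixed at $i$ is a Zariski open condition, because
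$\ker d\psi_{i} = \ker d\Phi_{i}$ and $\Phi_{i}$ is algebraic.
\end{proof}

\noindent In particular $\mathcal{S}^{i}_{r}$ is constructible.

\begin{lem}
\label{germlem}
If $z \in \bigcap_{r} \mathcal{S}^{i}_{r}$, then there is a formal germ
$j : \operatorname{Spf} \C[[s,t]] \to X$ based at $z$ all of whose truncations are split
and mixed at $i$.
\end{lem}

\begin{proof}
Let $\mathcal{T}_{r}$ be the set of split $r$-jets based at $z$ and mixed at $i$. It is
non-empty and constructible, and truncation maps $\mathcal{T}_{r+1}$ into
$\mathcal{T}_{r}$. Since $\C$ is uncountable, a decreasing sequence of non-empty
constructible sets has non-empty intersection. So the intersection
$\mathcal{T}^{\infty}_{r}$ of the images of all $\mathcal{T}_{r'}$ in $\mathcal{T}_{r}$
is non-empty. The same fact, applied in the fibre over a point of
$\mathcal{T}^{\infty}_{r}$, shows that
$\mathcal{T}^{\infty}_{r+1} \to \mathcal{T}^{\infty}_{r}$ is surjective. Any element of
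the inverse limit is a germ as required.
\end{proof}

\subsection{The Grid}

We now begin the proof of \autoref{jetthm}. Take $i = 1$, and suppose that every
$\mathcal{S}^{1}_{r}$ is Zariski dense. We must show that $1$ is a Shimura factor. Put
$\psi' = (\psi_{2}, \ldots, \psi_{k})$, which is a constant map if $k = 1$, and put
\[ e = \dim X - \dim P^{1} . \]
This is the dimension of $\ker d\psi'$ at a general point.

Each $\mathcal{S}^{1}_{r}$ contains a dense Zariski open set. By (M1) we can therefore
choose a Hodge generic point $z \in \bigcap_{r} \mathcal{S}^{1}_{r}$ and a ball
$\Omega \ni z$ on which $d\psi$ is injective and $\dim \ker d\psi' = e$. Let $j$ be a
formal germ at $z$ as in \autoref{germlem}.

Fix $n \geq 1$ and let $I = \{1, \ldots, n\}^{2}$. Give $X^{I}$ the direct sum of the
pullbacks of $\V$ under the projections $p_{\lambda}$, for $\lambda \in I$. Its local
lift on $\Omega^{I}$ is $\Psi = (\psi \circ p_{\lambda})_{\lambda}$, with values in
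$\check{L}^{I}$. The \emph{grid} is the formal map
\[ \mathbf{j} : \operatorname{Spf} \C[[s_{1}, \ldots, s_{n}, t_{1}, \ldots, t_{n}]]
\to X^{I}, \qquad p_{(a,b)} \circ \mathbf{j} = j(s_{a}, t_{b}) , \]
based at $\mathbf{z} = (z, \ldots, z)$. The convergent functions at $\mathbf{z}$ whose
pullback under $\mathbf{j}$ is zero form a prime ideal. Let $U$ be the irreducible
analytic germ that it defines. By the analytic Nullstellensatz, a holomorphic function
vanishes on $U$ if and only if it vanishes on the grid.

Choose a representative $U \subset \Omega^{I}$ with connected smooth locus, and let
$Y \subset X^{I}$ be its Zariski closure. Then $Y$ is irreducible and contains
$\mathbf{z}$, and every non-empty open subset of $U$ is Zariski dense in $Y$. Choose a
point $u \in U$ at which both $U$ and $Y$ are smooth. Let $\bM \subset \bH_{Z}^{I}$ be
the algebraic monodromy group of $Y^{\sm}$ at $u$, and put
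$\check{D}_{\bM} = \bM(\C)\Psi(u)$. By (M2), $\Psi$ maps a neighbourhood of $u$ in $Y$
into $\check{D}_{\bM}$. By the identity principle it maps all of $U$ into
$\check{D}_{\bM}$, and hence so does $\Psi \circ \mathbf{j}$.

\begin{lem}
\label{smalllem}
The image $\Psi(U)$ lies in an algebraic subvariety $W \subset \check{L}^{I}$ of
dimension at most $2nm^{2}$.
\end{lem}

\begin{proof}
Let $W$ be the closure of the image of the morphism
\[ \GL_{m}^{n} \times \GL_{m}^{n} \to \check{L}^{I}, \qquad
((\alpha_{a})_{a}, (\beta_{b})_{b}) \mapsto (\alpha_{a} \beta_{b} \, y_{0})_{(a,b)} . \]
For each $r$, choose $\alpha$ and $\beta$ splitting the $r$-jet of $j$. Modulo terms of
degree greater than $r$, the map $\Psi \circ \mathbf{j}$ is the composite of
$((\alpha(s_{a}))_{a}, (\beta(t_{b}))_{b})$ with the morphism above. So the local
equations of $W$ vanish on $\Psi \circ \mathbf{j}$ to every order. They therefore vanish
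on $\Psi(U)$.
\end{proof}

\begin{lem}
\label{largelem}
The Lie algebra $\fm$ of $\bM$ contains $\fh_{1}^{I}$. Consequently
$\check{D}_{\bM} = \check{D}_{1}^{I} \times \check{D}''$ for some subvariety
$\check{D}'' \subset (\check{D}_{2} \times \cdots \times \check{D}_{k})^{I}$.
\end{lem}

\begin{proof}
For $\lambda \in I$ and $1 \leq i \leq k$, let $\pi_{\lambda,i} : \fm \to \fh_{i}$ be the
projection to the $i$-th factor in position $\lambda$. Let
$x_{\lambda,i} : \check{D}_{\bM} \to \check{D}_{i}$ be the corresponding coordinate.

\medskip
\emph{Step 1: each $\pi_{\lambda,i}$ is zero or surjective.} The subvariety
$p_{\lambda}(Y)$ contains the Hodge generic point $z$. By (M1), a very general point of
$Y$ near $u$ therefore projects to a Hodge generic point of $\Omega$. So the variation
$p_{\lambda}^{*}\V$ on $Y^{\sm}$ has the same generic Mumford-Tate group as $\V$ on $X$.
Its algebraic monodromy group is the $\lambda$-th projection of $\bM$. By (M1) this
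projection is normal in the generic Mumford-Tate group, and hence in $\bH_{Z}$. Its Lie
algebra is thus a sum of some of the $\fh_{i}$, which proves the claim.

For $\lambda = (a,b)$ the map $\pi_{\lambda,1}$ is not zero. Otherwise $x_{\lambda,1}$
would be constant on $\check{D}_{\bM}$, whereas its pullback to the grid is the
non-constant map $\psi_{1}(j(s_{a}, t_{b}))$.

\medskip
\emph{Step 2: if $(\mu,i) \neq (\lambda,1)$, then
$\ker \pi_{\mu,i} \neq \ker \pi_{\lambda,1}$.} Suppose that the two kernels are equal to
the same ideal $\mathfrak{k}$. Then both maps are surjective. If $\mu = \lambda$, then by
Step 1 the $\lambda$-th projection of $\fm$ contains $\fh_{1} \oplus \fh_{i}$, and the
kernels would differ. So $\mu \neq \lambda$.

Both maps are morphisms of Hodge structures at $u$. By strictness,
\[ \pi_{\lambda,1}^{-1}(F^{0}\fh_{1,\C}) = F^{0}\fm_{\C} + \mathfrak{k}_{\C}
= \pi_{\mu,i}^{-1}(F^{0}\fh_{i,\C}) . \]
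The stabilizers in $\bM(\C)$ of $x_{\lambda,1}(\Psi(u))$ and of $x_{\mu,i}(\Psi(u))$ are
parabolic subgroups with this Lie algebra, so they coincide. The group $\bM(\C)$ acts
transitively on both flag varieties. Hence there is an isomorphism
$\theta : \check{D}_{i} \to \check{D}_{1}$ with
$x_{\lambda,1} = \theta \circ x_{\mu,i}$ on $\check{D}_{\bM}$. Writing
$\lambda = (a,b)$ and $\mu = (c,d)$, and pulling back to the grid, we get
\[ \psi_{1}(j(s_{a}, t_{b})) = \theta \big( \psi_{i}(j(s_{c}, t_{d})) \big) . \]
Since $(a,b) \neq (c,d)$, at least one of $s_{a}, t_{b}$ does not occur on the right.
Since $j$ is mixed at $1$, the left side has non-zero derivative in each of these two
variables. This is a contradiction.

\medskip
\emph{Step 3.} The algebra $\fm$ is a sum of $\Q$-simple ideals. Each non-zero
$\pi_{\mu,i}$ is an isomorphism on exactly one of them and kills all the others. Let
$\fm_{\lambda}$ be the ideal on which $\pi_{\lambda,1}$ is an isomorphism. By Step 2,
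every other $\pi_{\mu,i}$ kills $\fm_{\lambda}$. So $\fm_{\lambda}$ is the copy of
$\fh_{1}$ in position $\lambda$.
\end{proof}

\begin{proof}[Proof of \autoref{jetthm}]
Near $u$, the map $(\psi' \circ p_{\lambda})_{\lambda}$ sends $Y$ into $\check{D}''$.
The kernel of its differential has dimension at most $n^{2}e$. Therefore
\[ \dim Y \leq n^{2} e + \dim \check{D}'' . \]
Apply \autoref{axschanuel} to a small neighbourhood of $u$ in $U$, inside $Y^{\sm}$. By
Lemmas \ref{smalllem} and \ref{largelem},
\[ n^{2} \dim D_{1} + \dim \check{D}'' = \dim \check{D}_{\bM}
\leq \dim Y + \dim W \leq n^{2} e + \dim \check{D}'' + 2nm^{2} . \]
Taking $n = 2m^{2} + 1$ gives $e \geq \dim D_{1}$.

Since $d\psi$ is injective at $z$, the map $d\psi_{1}$ is injective on $\ker d\psi'$. So
$e = \dim D_{1}$, and $d\psi_{1}$ is surjective at $z$. By (M2) this forces
$\fh_{1,\C} = F^{-1}\fh_{1,\C}$, so $\fh_{1}$ has the required Hodge type. It also shows
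that the closed analytic subset $P_{1}$ of the connected manifold
$\Gamma_{1} \backslash D_{1}$ is the whole manifold. Finally $P_{Z}$ is closed in the
irreducible variety $P_{1} \times P^{1}$, and
$\dim P_{Z} = \dim X = \dim P_{1} + \dim P^{1}$. Hence $P_{Z} = P_{1} \times P^{1}$, and
$1$ is a Shimura factor.
\end{proof}

\section{The Non-Rigid Locus}

\subsection{Product Maps are Split}

The following splitting is well known; we include the proof for completeness.

\begin{lem}
\label{splitlem}
Let $F : A \times B \to S$ be a product map. Near any point of $A \times B$, a local lift
of $\Phi \circ F$ has the form $\alpha(a)\beta(b)y_{0}$ for holomorphic maps $\alpha$ and
$\beta$ to $\GL_{m}(\C)$.
\end{lem}

\begin{proof}
Let $\bL_{A}$ and $\bL_{B}$ be the algebraic monodromy groups of the two slices through
the given point, and let $y$ be the Hodge flag there. These groups are semisimple and
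commute. So their intersection is finite, and the algebraic monodromy group of
$A \times B$ is their almost direct product. By (M2), the lift takes values in the flag
variety
\[ \bL_{A}(\C)\bL_{B}(\C) y \simeq \bL_{A}(\C) y \times \bL_{B}(\C) y . \]
Each nearby slice $A \times \{b\}$ has monodromy $\bL_{A}$, so it maps into a single
$\bL_{A}(\C)$-orbit. Hence the second coordinate of the lift does not depend on $a$. In
the same way the first does not depend on $b$. Now lift the two coordinates locally to
$\bL_{A}(\C)$ and $\bL_{B}(\C)$, and absorb into $\beta$ a matrix taking $y_{0}$ to $y$.
\end{proof}

Let $Z$ be as in \S\ref{factorsec}, and suppose that the image of $F$ lies in $Z$ and
meets $Z^{\sm}$. A \emph{sheet} of $F$ is a connected component $\Sigma$ of
$(A \times B) \times_{Z} Z^{+}$. It is an irreducible surface, \'etale over
$A \times B$, with a morphism $F^{+} : \Sigma \to Z^{+}$. Let $I_{A}$ be the set of $i$
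for which the derivative of $\Phi_{i} \circ F^{+}$ along $A$ is not identically zero, and
define $I_{B}$ in the same way. Both sets are non-empty if $\Phi \circ F$ depends on both
variables. This is automatic if $\Phi$ is quasi-finite, or if $F$ meets the locus where
local lifts are immersive. We call the sheet \emph{mixed at $i$} if
$i \in I_{A} \cap I_{B}$.

\begin{prop}
\label{mixedprop}
With this notation:
\begin{itemize}
\item[(i)] the product maps having a sheet mixed at an index which is not a Shimura
factor of $Z$ have their images in one proper closed subset of $Z$;
\item[(ii)] if some sheet is mixed at $i$, then $\bH_{i}(\R)$ has real rank at least two.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is mixed at $i$. On a dense open subset of $\Sigma$, both partial
derivatives of $\Phi_{i} \circ F^{+}$ are non-zero. By \autoref{splitlem}, the jets of
$F^{+}$ at these points are split and mixed at $i$. So $F^{+}(\Sigma)$ lies in the
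Zariski closure of $\mathcal{S}^{i}_{r}$ for every $r$. Since $Z^{+} \to Z$ is
quasi-finite, (i) follows from \autoref{jetthm}.

For (ii), note that $\bL_{A}$ and $\bL_{B}$ lie in $\bH_{Z}$, because the fundamental
group of $F^{-1}(Z^{\sm})$ surjects onto that of $A \times B$. By (M2), both have
non-trivial image in $\bH_{i}^{\mathrm{ad}}$. Each image is a connected semisimple group
with a Zariski dense subgroup contained in an arithmetic group, so its group of real
points is not compact. The two images commute and have finite intersection. Hence
$\bH_{i}^{\mathrm{ad}}(\R)$ contains a split torus of rank two.
\end{proof}

\begin{proof}[Proof of \autoref{simplethm}]
Take $Z = S$, so that $k = 1$. The product maps which meet the immersive part of
$S^{\sm}$ have dense union of images, and all their sheets are mixed at $1$. By
\autoref{mixedprop}, the index $1$ is a Shimura factor and $D_{S} = D_{1}$ has rank at
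least two. In particular $\dim S = \dim P_{1} = \dim D_{S}$.
\end{proof}

\subsection{Products in a Fixed Decomposition}

Product maps with $I_{A} \cap I_{B} = \varnothing$ are controlled by an elementary
boundedness statement.

\begin{lem}
\label{boundedlem}
Let $Q_{0}, Q_{1}, Q_{2}$ be quasi-projective varieties, and let
$P \subset Q_{0} \times Q_{1} \times Q_{2}$ be closed and irreducible. Suppose that the
subsets of $P$ of the form $\{q\} \times A' \times B'$, with $A'$ and $B'$ irreducible
curves, have Zariski dense union. Then $P$ is swept out by products.
\end{lem}

\begin{proof}
For fixed $q \in Q_{0}$ and a subset $B' \subset Q_{2}$, put
\[ B'^{\perp} = \{ a \in Q_{1} : (q,a,b) \in P \textrm{ for all } b \in B' \} . \]
Define $A'^{\perp} \subset Q_{2}$ for $A' \subset Q_{1}$ in the same way. Embed the
$Q_{\nu}$ in projective spaces, and define $P$ by multihomogeneous polynomials
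$f_{1}, \ldots, f_{p}$. The tuples $(f_{1}(q, \cdot, b), \ldots, f_{p}(q, \cdot, b))$ lie
in one finite-dimensional vector space. So there is an integer $\ell$, independent of $q$
and $B'$, such that $B'^{\perp} = \{b_{1}, \ldots, b_{\ell}\}^{\perp}$ for suitable
$b_{\nu} \in B'$. Increasing $\ell$, we may assume the same for subsets of $Q_{1}$.

For $\tau = (q, (a_{\nu}), (b_{\nu})) \in Q_{0} \times Q_{1}^{\ell} \times Q_{2}^{\ell}$
put $\mathcal{A}_{\tau} = \{b_{1}, \ldots, b_{\ell}\}^{\perp}$ and
$\mathcal{B}_{\tau} = \{a_{1}, \ldots, a_{\ell}\}^{\perp}$. The set $T_{0}$ of those
$\tau$ with $\{q\} \times \mathcal{A}_{\tau} \times \mathcal{B}_{\tau} \subset P$ is
constructible. Given $\{q\} \times A' \times B' \subset P$, choose $\tau$ with
$\mathcal{A}_{\tau} = B'^{\perp}$ and $\mathcal{B}_{\tau} = (B'^{\perp})^{\perp}$. Then
$\tau \in T_{0}$, and we have $A' \subset \mathcal{A}_{\tau}$ and
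$B' \subset \mathcal{B}_{\tau}$.

Stratify $T_{0}$ and pass to finite covers of the strata, so that the irreducible
components of the $\mathcal{A}_{\tau}$ and $\mathcal{B}_{\tau}$ form families with
irreducible fibres of constant dimension. Keep only the families of positive fibre
dimension. This gives finitely many families of products in $P$, and each of the given
subsets lies in a member of one of them. So one of these families dominates $P$.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of \autoref{structurethm}]
The image of a product map is irreducible, so it lies in one component of the closure of
$\NRL(S)$. Hence the product maps with image in $Z$ and meeting $Z^{\sm}$ have dense union
of images in $Z$. There are finitely many possibilities for $(I_{A}, I_{B})$, so for one
such pair the corresponding sheets have dense union of images in $Z^{+}$. Both $I_{A}$
and $I_{B}$ are non-empty.

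Suppose first that some $i$ lies in $I_{A} \cap I_{B}$. By \autoref{mixedprop}, $i$ is a
Shimura factor and $D_{i}$ has rank at least two. If $k = 1$ we obtain (a). If
$k \geq 2$, then $P_{Z} = P_{i} \times P^{i}$ is a product of two varieties of positive
dimension, and we obtain (b).

Suppose now that $I_{A} \cap I_{B} = \varnothing$, so that $k \geq 2$. Let $Q_{1}$ and
$Q_{2}$ be the products of the $P_{i}$ over $I_{A}$ and over $I_{B}$, and let $Q_{0}$ be
the product of the remaining $P_{i}$. One of our sheets maps to a point $q$ of $Q_{0}$.
Its maps to $Q_{1}$ and $Q_{2}$ have generic rank one, so their images are dense in
irreducible curves $A'$ and $B'$. Its map to $Q_{1} \times Q_{2}$ has generic rank two.
So the closure of its image in $P_{Z}$ is $\{q\} \times A' \times B'$, and (b) follows
from \autoref{boundedlem}.

Finally, assume that $\Phi$ is injective. Since $\prod \Gamma_{i} \subset \Gamma$, two
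points of $Z^{+}$ with the same image in $P_{Z}$ have the same image in
$\Gamma \backslash D$, and hence in $Z$. So $Z^{+} \to Z$ factors through a dominant
rational map $P_{Z} \dashrightarrow Z$, which is generically finite because the
dimensions agree. This proves the assertion in case (b).

In case (a), let $\Delta$ be the stabilizer of $D_{Z}$ in $\Gamma$. It acts on $D_{Z}$
through a discrete group containing the lattice $\Gamma_{1}$, so
$\Delta \backslash D_{Z}$ is a Shimura variety. The monodromy of $Z^{\sm}$ normalizes
$\bH_{Z}$ and preserves $D_{Z}$. So $\Phi|_{Z^{\sm}}$ factors through a map
$Z^{\sm} \to \Delta \backslash D_{Z}$, which is necessarily injective. Its pullback to
$Z^{+}$ is the composite of $\Phi_{1}$ with the finite morphism
$\Gamma_{1} \backslash D_{Z} \to \Delta \backslash D_{Z}$. It is therefore algebraic and
dominant, and hence birational.
\end{proof}

The same argument accounts for every product map, and not only for a dense set of them.

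\begin{thm}
\label{finitethm}
Suppose that $\Phi$ is quasi-finite. There is a finite set $\mathcal{Z}$ of irreducible
closed subvarieties of $S$ with the following property. The image of any product map lies
in some $Z \in \mathcal{Z}$ and meets $Z^{\sm}$, and every index at which one of its
sheets is mixed is a Shimura factor of $Z$.
\end{thm}

\begin{proof}
Begin with the irreducible components of $S$ of positive dimension. For such a $Z$, by
\autoref{mixedprop}(i), the product maps into $Z$ which fail the stated condition have
their images in a proper closed subset of $Z$. Add the components of positive dimension
of this subset to the list, and repeat. The process stops because the dimension drops.
\end{proof}

\begin{rem}
Let $Z$ range over the components of the closure of $\NRL(S)$. The images of the $D_{Z}$
in $\Gamma \backslash D$ are finitely many weakly special subvarieties. By
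\autoref{structurethm}, each is either the image of a non-trivial product or is contained
in the closure of $\Phi(S)$. Every product map lands in one of them. This is a weakened
form of the finiteness conjecture of \cite[\S1.2]{CHSZ}. That conjecture asks, in the
product case, that the weakly special closure of a maximal product be \emph{equal} to a
member of a finite list. We neither need nor claim this.
\end{rem}

\section{Applications}

\begin{proof}[Proof of \autoref{shafcor}]
Let $E$ be the Zariski closure of $\NRL(S)$, which is a proper subset by
\autoref{simplethm}. Javanpeykar and Litt \cite{JL} show that a variety with a
quasi-finite period map is \emph{weakly bounded}. That is, there are a projective
compactification $\overline{S}$ and an ample line bundle on it with the following
property: for a curve $C$ of genus $q$ with $p$ punctures and a morphism $f : C \to S$,
the degree of the extension $\overline{C} \to \overline{S}$ is bounded in terms of $q$ and
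$p$.

Choose a family of finite type containing all curves of genus $q$ with $p$ punctures. The
morphisms $\overline{C} \to \overline{S}$ satisfying the degree bound form a scheme of
finite type over the base of this family. Those which are non-constant, map $C$ into $S$,
and do not map $C$ into $E$ form a constructible subset $\mathcal{H}$ of this scheme.

Suppose that a fibre of $\mathcal{H}$ over the base is infinite. It then contains a smooth
connected curve $B$, and evaluation gives a product map $C \times B \to S$. So the members
of $B$ are non-rigid and have image in $E$, which is a contradiction. Hence the fibres of
$\mathcal{H}$ are finite, and by constructibility their cardinality is bounded. This
proves (i).

For (ii), suppose that $f_{1}, f_{2}, \ldots$ are distinct such morphisms from an
irreducible variety. For very general points $w$ and $w'$ of this variety, the points
$f_{\nu}(w)$ are distinct, lie outside $E$, and satisfy $f_{\nu}(w) \neq f_{\nu}(w')$.
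Restricting to the normalization of an irreducible curve through $w$ and $w'$ contradicts
(i).
\end{proof}

\begin{rem}
Suppose in addition that $S$ is smooth, and that the Hodge filtration and the connection
are given over a computable field. Then a suitable $E$ can be computed. Indeed, for
$k = 1$ being mixed is itself a $\GL_{m}$-invariant condition on $\psi \circ j$, so the
sets $\mathcal{S}^{1}_{r}$ are defined on $S$ and are computable by
\cite[Cor.~3.4]{Urb}. If $\dim S < \dim D_{S}$, then by \autoref{jetthm} one of them is
not dense, and its closure contains $\NRL(S)$.
\end{rem}

\begin{proof}[Proof of \autoref{infprop}]
The hypersurface $S$ has monodromy $\Sp_{2g}$ and no Shimura factor. Choose $r$ as in
\autoref{jetthm}. Let $E \subset S$ be any proper closed subset containing the singular
locus and the image of $\mathcal{S}^{1}_{r}$; we may assume that it also contains
$\NRL(S)$. It suffices to find a curve in $S \setminus E$ with a non-zero first-order
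deformation.

Lift a point of $S \setminus E$ to a point $x$ of the Siegel space $\mathbb{H}_{g}$, and
let $f$ be a reduced local equation for the preimage of $S$. Let
$\iota : \mathbb{H}_{g-1} \times \mathbb{H}_{1} \to \mathbb{H}_{g}$ be the standard
embedding, and write $\tau$ for the coordinate on $\mathbb{H}_{1}$. For
$\gamma \in \Sp_{2g}(\R)$, put $f_{\gamma} = f \circ \gamma \circ \iota$ wherever this is
defined.

Identify $T_{x}\mathbb{H}_{g}$ with $\operatorname{Sym}^{2} \C^{g}$, so that $df_{x}$ is a
non-zero quadratic form $Q$ on $\C^{g}$. Such a form vanishes on at most two hyperplanes,
and since $g \geq 3$ it has infinitely many isotropic lines. So there is a vector
$v \neq 0$ with $Q(v) = 0$ such that $Q$ does not vanish on the Hermitian complement
$v^{\perp}$. Using the isotropy group $\mathrm{U}(g)$, choose $\gamma_{0}$ and $u_{0}$
with $\gamma_{0}\iota(u_{0}) = x$, such that the tangent spaces of the two factors map to
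$\operatorname{Sym}^{2}(v^{\perp})$ and $\C v^{2}$. Then
$\mathcal{N} = \{ f_{\gamma_{0}} = 0 \}$ is a smooth hypersurface germ at $u_{0}$,
transverse to the first factor, and $\partial_{\tau} f_{\gamma_{0}}(u_{0}) = 0$.

The function $\partial_{\tau} f_{\gamma_{0}}$ does not vanish identically on
$\mathcal{N}$. If it did, $\mathcal{N}$ would be the product of a smooth hypersurface germ
in $\mathbb{H}_{g-1}$ with a disc in $\mathbb{H}_{1}$. A smooth curve in the first factor
would then give mixed split jets of every order at $x$, contrary to the choice of $E$. So
$f_{\gamma_{0}} = \partial_{\tau} f_{\gamma_{0}} = 0$ has codimension two at $u_{0}$, and
$u_{0}$ is an isolated solution on a suitable two-dimensional slice. Isolated zeros of
holomorphic maps $\C^{2} \to \C^{2}$ persist under perturbation. Hence for
$\gamma \in \Sp_{2g}(\Q)$ close to $\gamma_{0}$, the equations
$f_{\gamma} = \partial_{\tau} f_{\gamma} = 0$ have a solution $(u_{1}, \tau_{1})$ close to
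$u_{0}$, with image outside $E$.

The map $\gamma\iota$ induces a finite morphism
$Y_{1} \times Y_{2} \to \mathcal{A}_{g}$ of Shimura varieties with torsion-free level.
Consider the set of $y \in Y_{1}$ such that $(y, \tau_{1})$ maps into $S \setminus E$ and
$\partial_{\tau}$ is tangent to $S$ there. This set is algebraic, non-empty, and locally
defined by two equations. Its dimension is therefore at least
$g(g-1)/2 - 2 \geq 1$, so it contains a curve. Along this curve $\partial_{\tau}$ is
induced by a fixed element of $\mathfrak{sl}_{2}(\C)$ of type $(-1,1)$, which commutes
with the monodromy of $Y_{1}$. This element is a non-zero first-order deformation. The
curve is rigid because its image is not contained in $E$.
\end{proof}

\begin{thebibliography}{CHSZ}

\bibitem[And]{And} Y.~Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the
theorem of the fixed part}, Compositio Math. 82 (1992).

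\bibitem[BBT]{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, \emph{o-minimal GAGA and a
conjecture of Griffiths}, Invent. Math. 232 (2023).

\bibitem[BKU]{BKU} G.~Baldi, B.~Klingler and E.~Ullmo, \emph{On the distribution of the
Hodge locus}, Invent. Math. 235 (2024).

\bibitem[Bor]{Bor} A.~Borel, \emph{Some metric properties of arithmetic quotients of
symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[BT]{BT} B.~Bakker and J.~Tsimerman, \emph{The Ax-Schanuel conjecture for
variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem[BU]{BU} G.~Baldi and D.~Urbanik, \emph{Effective atypical intersections and
applications to orbit closures}, arXiv:2406.16628.

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge
classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem[CHSZ]{CHSZ} K.~Chen, T.~Hu, R.~Sun and K.~Zuo, \emph{On the distribution of
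non-rigid families in the moduli spaces}, arXiv:2408.11604.

\bibitem[ELT]{ELT} P.~Engel, A.~Lin and S.~Tayou, \emph{Shafarevich's conjecture for
families of hypersurfaces over function fields}, arXiv:2410.06387.

\bibitem[ES]{ES} G.~Elekes and E.~Szab\'o, \emph{How to find groups? (and how to use them
in Erd\H{o}s geometry?)}, Combinatorica 32 (2012).

\bibitem[Fal]{Fal} G.~Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent.
Math. 73 (1983).

\bibitem[GGK]{GGK} M.~Green, P.~Griffiths and M.~Kerr, \emph{Mumford-Tate Groups and
Domains}, Ann. of Math. Studies 183, Princeton, 2012.

\bibitem[JL]{JL} A.~Javanpeykar and D.~Litt, \emph{Integral points on algebraic
subvarieties of period domains: from number fields to finitely generated fields},
arXiv:1907.13536.

\bibitem[KO]{KO} B.~Klingler and A.~Otwinowska, \emph{On the closure of the Hodge locus of
positive period dimension}, Invent. Math. 225 (2021).

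\bibitem[Pet]{Pet} C.~Peters, \emph{Rigidity for variations of Hodge structure and
Arakelov-type finiteness theorems}, Compositio Math. 75 (1990).

\bibitem[Sai]{Sai} M.-H.~Saito, \emph{Classification of nonrigid families of abelian
varieties}, Tohoku Math. J. 45 (1993).

\bibitem[SZ]{SZ} M.-H.~Saito and S.~Zucker, \emph{Classification of non-rigid families of
K3 surfaces and a finiteness theorem of Arakelov type}, Math. Ann. 289 (1991).

\bibitem[Urb]{Urb} D.~Urbanik, \emph{Sets of special subvarieties of bounded degree},
Compositio Math. 159 (2023). Numbering follows the arXiv version of September 2021.

\end{thebibliography}

\end{document}
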